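# A short pathwise proof of the Aksamit–Jeanblanc–Rutkowski representation theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let a Poisson filtration be progressively enlarged by an arbitrary random time $\tau$. Aksamit, Jeanblanc and Rutkowski represented the martingale $\mathbb E(h_\tau\mid\mathcal G_t)$ as a sum of three stochastic integrals with explicit predictable integrands. We derive their formula, in full generality and with their integrands, from one inequality and one application of the product rule for functions of finite variation. The proof also shows that the integrands are bounded and that two orthogonal martingales always suffice, even when the Azéma supermartingale vanishes.

## 1. Introduction

Let $\mathbb F$ be a Poisson filtration, $\mathbb G$ its progressive enlargement by a random time $\tau$, and $h$ a bounded $\mathbb F$-predictable process. The main theorem of Aksamit, Jeanblanc and Rutkowski [1, Theorem 3.1] represents $Y_t=\mathbb E(h_\tau\mid\mathcal G_t)$ explicitly, with no assumption on $\tau$. In particular, $\tau$ may coincide with a Poisson jump or a predictable time, and the Azéma supermartingale $Z_t=\mathbb P(\tau>t\mid\mathcal F_t)$ may vanish at $\tau$.

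### Previous results

Before $\tau$, the martingale $Y$ is a quotient $X/Z$. The proof in [1] differentiates this quotient on the closed interval $[0,\tau]$. It needs an Itô formula for a denominator that may vanish (Lemma A.4 there), a compensator lemma (Lemma A.1), and a comparison of two Jeulin–Yor decompositions (Corollary 2.1). It then tracks the correction terms on $\{Z=0\}$ and removes a residual drift by uniqueness of the Doob–Meyer decomposition. Under the extra assumption $Z>0$, the three martingales reduce to two [1, Theorem 3.2].

Two related results are more general in other directions.

- Choulli, Daveloose and Vanmaele [6, Section 2.4] give an explicit representation for an arbitrary reference filtration. It uses different integrators and an optional integrand, and it rests on a separate decomposition theorem for stopped martingales. Recovering the predictable formula of [1] from it requires a further conversion.
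- Di Tella and Jeanblanc [8, Theorem 3.5] represent every $\mathbb G$-local martingale by three compensated counting processes. Their proof is short because it applies Jacod's representation theorem for marked point processes to the enlarged filtration. It gives the existence of integrands, but not the explicit formulas of [1].

### What is new

We give a direct proof of the explicit formula, based on three observations.

1. It suffices to differentiate on the **open** interval $(0,\tau)$, where each path of $Z$ is bounded away from zero. The jump of $Y$ at $\tau$ is known, so the value $Z_\tau$ never enters.
2. The product rule in the form $Z\,dY=dX-Y_-\,dZ$ has no quadratic term. Dividing it by $Z$ produces the required compensators exactly, with no residual drift.
3. The inequality $|X|\le\|h\|_\infty Z$ handles both degenerate cases of the formula.

The proof uses no Itô formula beyond the product rule, no uniqueness of decompositions, and no representation or decomposition theorem in $\mathbb G$. No result of [1] is used.

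It also gives two improvements on [1]. The two-martingale formula holds without the assumption $Z>0$. The integrals, whose existence is a standing convention in [1], have bounded integrands and are true martingales.

The new argument is Section 4. Sections 3 and 5 prove the classical facts on enlargement that we need. The idea of differentiating $X/Z$ is standard (see [3, 1]). Writing an integrand as the difference of the values with and without a jump is familiar from point process theory [4, 5].

## 2. Setting and statement

On a complete probability space, let $N$ be a Poisson process of rate $\lambda>0$, let $\mathbb F$ be its completed natural filtration, and put $M_t=N_t-\lambda t$. Let $\tau$ be any $[0,\infty]$-valued random variable, and set
$$
A_t=\mathbf 1_{\{\tau\le t\}},\qquad Z_t=\mathbb P(\tau>t\mid\mathcal F_t),\qquad
\mathcal G_t=\bigcap_{u>t}\big(\mathcal F_u\vee\sigma(A_s:s\le u)\big).
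$$

"Predictable" and "optional" refer to $\mathbb F$ unless stated otherwise. Processes defined by conditional expectations are taken càdlàg. Integrals and differential identities exclude time $0$. Throughout, **we set $a/0=0$ for every $a$.**

We use the following textbook facts, all of which concern $\mathbb F$.

**(P) Poisson calculus** [4, Chapters II–III]. For predictable $H\ge0$,
$$\mathbb E\int H\,dN=\lambda\,\mathbb E\int H\,dt.$$
Hence a predictable set is almost surely $dN$-null if and only if it is almost surely $dt$-null. Also, every $\mathbb F$-martingale is a constant plus a Stieltjes integral $\int H\,dM$, where $H$ is predictable and $\int_0^t|H|\,ds<\infty$ a.s. This last fact is already needed to state the theorem.

**(D) Projections** [7, Chapter VI; 2, Chapter 1]. The process $Z$ is the optional projection of $\mathbf 1_{\{t<\tau\}}$, and $Z_-$ is the predictable projection of its left limit $\mathbf 1_{\{t\le\tau\}}$. In the expectation of an integral against an adapted (resp. predictable) increasing process, a nonnegative integrand may be replaced by its optional (resp. predictable) projection. The dual projections $A^p$ and $A^o$ of $A$ satisfy
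$$\mathbb E\int H\,dA=\mathbb E\int H\,dA^p,\qquad \mathbb E\int H\,dA=\mathbb E\int H\,dA^o$$
for predictable and for optional $H\ge0$, respectively.

Let $h$ be predictable, with a limit $h_\infty$ at infinity and with $|h|\le c$ for a constant $c>0$. Put
$$
Y_t=\mathbb E(h_\tau\mid\mathcal G_t),\qquad
X_t=\mathbb E(h_\tau\mathbf 1_{\{\tau>t\}}\mid\mathcal F_t),\qquad
v=\frac{X_-}{Z_-}.
$$
Directly from the definitions,
$$|X|\le cZ. \tag{1}$$

By (D), $X_t=\mathbb E\big(\int_t^\infty h\,dA^p+h_\infty Z_\infty\mid\mathcal F_t\big)$, where $Z_\infty=\mathbb P(\tau=\infty\mid\mathcal F_\infty)$. Thus $X$ is the process $X^h$ of [1]. Again by (D), the processes $Z+A^p$, $Z+A^o$ and $X+\int h\,dA^p$ are $\mathbb F$-martingales; they are called $\mu$, $m$ and $\mu^h$ in [1]. By (P), there are predictable processes $\phi,\gamma,\phi^h$ with
$$
dZ=\phi\,dM-dA^p=\gamma\,dM-dA^o,\qquad dX=\phi^h\,dM-h\,dA^p. \tag{2}
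$$
In particular, $X$ and $Z$ have finite variation on bounded intervals.

The three integrators of [1] are given by
$$
\begin{aligned}
dM^{(\tau)}&=dA-\mathbf 1_{\{t\le\tau\}}\frac{dA^p}{Z_-},\\
d\widehat M&=\mathbf 1_{\{t\le\tau\}}\Big(dM-\lambda\frac{\gamma}{Z_-}\,dt\Big),\\
dM^*&=\Delta N\,dA-\mathbf 1_{\{t\le\tau\}}\,\lambda\frac{\gamma-\phi}{Z_-}\,dt .
\end{aligned}
$$
They are well defined because, by Lemma 1 below, each path of $Z_-$ is bounded away from zero on $(0,\tau]$. Since $\Delta N\,dA=\mathbf 1_{\{t=\tau\}}\,dN$, the process $M^\perp=\widehat M-M^*$ satisfies
$$
dM^\perp=\mathbf 1_{\{t<\tau\}}\Big(dN-\lambda\frac{Z_-+\phi}{Z_-}\,dt\Big). \tag{3}
$$

(The factor $\lambda$ in $M^*$ is missing from display (3.3) of [1]. This is a misprint: $M^*$ is defined there by compensating $\int\Delta N\,dA$, and taking $\tau$ to be the first jump of $N$ shows that the factor is needed.)

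**Theorem.** *Let $\tau$ be an arbitrary random time and let $h$ be as above.*

**(a)** ([1, Theorem 3.1]) *With $\psi=1/(Z_-+\phi)$,*
$$dY=\kappa^1\,dM^{(\tau)}+\kappa^2\,d\widehat M+\kappa^3\,dM^*,$$
*where*
$$
\begin{aligned}
\kappa^1&=(h-v)\Big(1+\frac{\Delta A^p}{Z_--\Delta A^p}\mathbf 1_{\{Z_->\Delta A^p\}}\Big)+v\,\mathbf 1_{\{Z_-=\Delta A^p>0\}},\\
\kappa^2&=\frac{1-A_-}{Z_-}\Big[(\phi^h-v\phi)(1-\psi\phi)+v\phi\,\mathbf 1_{\{Z_-+\phi=0\}}\Big],\\
\kappa^3&=-\psi\,(\phi^h-v\phi)+v\,\mathbf 1_{\{Z_-+\phi=0\}}.
\end{aligned}
$$

**(b)** *Two martingales suffice:*
$$
dY=K\,dM^{(\tau)}+L\,dM^\perp,\qquad
K=h-\frac{X_--h\,\Delta A^p}{Z_--\Delta A^p},\qquad
L=\frac{X_-+\phi^h}{Z_-+\phi}-v .
$$
*On $(0,\tau]$ we have $\kappa^1=K$ and $|K|\le 2c$ everywhere, while $\kappa^2=-\kappa^3=L$ and $|L|\le2c$ hold $(dN+dt)$-a.e.*

**(c)** *The four integrators, and all the integrals in* (a) *and* (b)*, are $\mathbb G$-martingales of integrable variation on bounded intervals. Moreover $[M^{(\tau)},M^\perp]=0$.*

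## 3. The value before $\tau$

The following lemma is classical; see [9, 2].

**Lemma 1.** *Almost surely $\inf_{t<\tau}Z_t>0$, and*
$$Y=X/Z\ \text{ on }[0,\tau),\qquad Y=h_\tau\ \text{ on }[\tau,\infty).$$

*Proof.* For the stopping time $R=\inf\{t:Z_t\le\varepsilon\}$, we have
$$\mathbb P(R<\tau)=\mathbb E[Z_R\mathbf 1_{\{R<\infty\}}]\le\varepsilon.$$
Letting $\varepsilon\downarrow0$ proves the first claim.

Next,
$$\text{every }G\in\mathcal G_t\text{ agrees on }\{\tau>t\}\text{ with some }F\in\mathcal F_t. \tag{4}$$
Indeed, for $u>t$ the variables $A_s$, $s\le u$, vanish on $\{\tau>u\}$. So $G$ agrees on $\{\tau>u\}$ with some $F_u\in\mathcal F_u$. Take $F=\liminf_n F_{t+1/n}$, which lies in $\mathcal F_{t+}=\mathcal F_t$.

For such $G$ and $F$, conditioning on $\mathcal F_t$ and using (1) gives
$$
\mathbb E\Big[\mathbf 1_G\mathbf 1_{\{\tau>t\}}\frac{X_t}{Z_t}\Big]
=\mathbb E[\mathbf 1_FX_t]
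=\mathbb E[\mathbf 1_G\mathbf 1_{\{\tau>t\}}h_\tau].
$$
Since $h_\tau A_t$ is $\mathcal G_t$-measurable, the formula for $Y_t$ holds a.s. for each $t$. By right-continuity it holds for all $t$ at once. ∎

## 4. Proof of (a) and (b)

**Step 1. The two possible values of $(X,Z)$.** Define the predictable pairs
$$
(x^0,z^0)=(X_--h\,\Delta A^p,\ Z_--\Delta A^p),\qquad
(x^1,z^1)=(X_-+\phi^h,\ Z_-+\phi),
$$
so that $K=h-x^0/z^0$ and $L=x^1/z^1-v$.

The predictable set $\{\Delta A^p>0\}$ is countable on each path, so it is $dN$-null by (P). That is, $A^p$ and $N$ have no common jumps. Therefore (2) gives
$$
(X,Z)=(x^i,z^i)\quad\text{whenever }\Delta N=i,\qquad i=0,1. \tag{5}
$$

Inequality (1) now passes to both pairs.

- We have $|x^0|\le cz^0$ everywhere, because $(x^0,z^0)$ equals $(X,Z)$ when $\Delta N=0$ and equals $(X_-,Z_-)$ when $\Delta N=1$.
- We have $|x^1|\le cz^1$ at every jump of $N$, and hence $(dN+dt)$-a.e. by (P).

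Also $|X_-|\le cZ_-$. This proves the bounds on $K$ and $L$. It also shows that each numerator vanishes whenever its denominator does, so we may clear denominators in all cases:
$$
Kz^0=hz^0-x^0=(h-v)Z_-,\qquad Lz^1=x^1-vz^1=\phi^h-v\phi. \tag{6}
$$
The first identity holds everywhere, and the second holds $(dN+dt)$-a.e.

The rest of this section is pathwise. By Lemma 1, $Y$ has finite variation on bounded intervals, and $Y_-=v$ on $(0,\tau]$.

**Step 2. Before $\tau$.** On $[0,\tau)$ we have $X=ZY$, so the Stieltjes product rule gives $dX=Z\,dY+v\,dZ$ on $(0,\tau)$. By (2) and (6),
$$
Z\,dY=(\phi^h-v\phi)\,dM-(h-v)\,dA^p
=Lz^1\,(dN-\lambda\,dt)-Kz^0\,\frac{dA^p}{Z_-}.
$$
By (5), $Z=z^1$ holds $dN$-a.e. Since $dA^p$ does not charge the jump times of $N$, (5) also shows that $Z=z^0$ holds $dA^p$-a.e. Finally, $Z=Z_-$ holds $dt$-a.e. Dividing by $Z>0$ and using (3), we obtain
$$
dY=L\Big(dN-\lambda\frac{z^1}{Z_-}\,dt\Big)-K\,\frac{dA^p}{Z_-}
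=L\,dM^\perp+K\,dM^{(\tau)}\qquad\text{on }(0,\tau).
$$

**Step 3. At and after $\tau$.** If $0<\tau<\infty$, then at time $\tau$ we have $\Delta M^\perp=0$ and $\Delta M^{(\tau)}=z^0/Z_-$. By Lemma 1 and (6),
$$
\Delta Y=h-v=K\,\frac{z^0}{Z_-}=K\,\Delta M^{(\tau)}+L\,\Delta M^\perp .
$$
After $\tau$, the processes $Y$, $M^{(\tau)}$ and $M^\perp$ are constant. This proves the formula in (b).

**Step 4. Reading off the coefficients.** We work on $(0,\tau]$, where $A_-=0$, $Z_->0$ and $z^0\ge0$, and substitute (6) into the definitions of the $\kappa^j$.

- If $z^0>0$, then $\kappa^1=(h-v)Z_-/z^0=K$.
- If $z^0=0$, then $\kappa^1=(h-v)+v=h=K$.
- If $z^1\ne0$, then $1-\psi\phi=Z_-/z^1$, so $\kappa^2=-\kappa^3=(\phi^h-v\phi)/z^1=L$.
- If $z^1=0$, then $\phi=-Z_-$ and $\phi^h-v\phi=Lz^1=0$, so $\kappa^2=-\kappa^3=-v=L$.

The last two lines hold $(dN+dt)$-a.e., which completes (b). The measures $d\widehat M$ and $dM^*$ are carried by $(0,\tau]$ and are absolutely continuous with respect to $dN+dt$. Hence
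$$
\kappa^1\,dM^{(\tau)}+\kappa^2\,d\widehat M+\kappa^3\,dM^*
=K\,dM^{(\tau)}+L\,d(\widehat M-M^*)=dY,
$$
which is (a). ∎

## 5. Proof of (c)

Section 4 did not use the martingale property of the integrators. For $M^{(\tau)}$ and $\widehat M$ this property is classical [11]. We prove it for all four by the standard compensation argument, which goes back to Jeulin and Yor [11].

**Lemma 2.** *Let $B$ be a $\mathbb G$-adapted increasing process, stopped at $\tau$, with $\mathbb EB_t<\infty$ for all $t$. Let $C$ be a predictable increasing process such that*
$$\mathbb E\int H\,dB=\mathbb E\int H\,dC\quad\text{for all predictable }H\ge0. \tag{7}$$
*Then $B-\int_0^{\cdot\wedge\tau}dC/Z_-$ is a $\mathbb G$-martingale of integrable variation on bounded intervals.*

*Proof.* Use in turn (D), (7), and the fact that $Z_->0$ on $(0,\tau]$:
$$
\mathbb E\int H\,\mathbf 1_{\{t\le\tau\}}\frac{dC}{Z_-}
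=\mathbb E\int H\,\mathbf 1_{\{Z_->0\}}\,dC
=\mathbb E\int H\,\mathbf 1_{\{Z_->0\}}\,dB
=\mathbb E\int H\,dB .
$$
Take $H=\mathbf 1_F\mathbf 1_{(s,u]}$ with $F\in\mathcal F_s$. The first and last integrals vanish on $\{\tau\le s\}$, so by (4) we may replace $F$ in them by any $G\in\mathcal G_s$. This gives both the integrability and the martingale property. ∎

We apply Lemma 2 to three pairs $(dB,dC)$:
$$
(dA,\ dA^p),\qquad
(\mathbf 1_{\{t<\tau\}}\,dN,\ \lambda z^1\,dt),\qquad
(\Delta N\,dA,\ \lambda(\gamma-\phi)\,dt).
$$
For the first pair, (7) is the definition of $A^p$. At a jump of $N$ we have $\Delta A^p=0$, so (2) gives $z^1=Z\ge0$ and $\gamma-\phi=\Delta A^o\ge0$. By (P), both densities are therefore nonnegative $dt$-a.e. Now (D) and (P) give (7) for the other two pairs:
$$
\begin{aligned}
\mathbb E\int H\,\mathbf 1_{\{t<\tau\}}\,dN&=\mathbb E\int HZ\,dN=\mathbb E\int Hz^1\,dN=\lambda\,\mathbb E\int Hz^1\,dt,\\
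\mathbb E\int H\,\Delta N\,dA&=\mathbb E\int H\,\Delta N\,dA^o=\mathbb E\int H(\gamma-\phi)\,dN=\lambda\,\mathbb E\int H(\gamma-\phi)\,dt .
\end{aligned}
$$

Thus $M^{(\tau)}$, $M^\perp$, $M^*$ and $\widehat M=M^\perp+M^*$ are $\mathbb G$-martingales of integrable variation on bounded intervals. The integrands in (a) and (b) are $\mathbb G$-predictable and, by (b), are bounded by $2c$ almost everywhere for the corresponding integrator. So their Stieltjes integrals coincide with the stochastic integrals and are martingales of the same kind.

Finally, $M^\perp$ jumps only at jump times of $N$ strictly before $\tau$, and at those times $\Delta A=\Delta A^p=0$. Hence $[M^{(\tau)},M^\perp]=0$. ∎
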